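\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\cN{\mathcal{N}}
\newcommand\eps{\varepsilon}
\newcommand\bx{\mathbf{x}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Gibbs point processes without the cluster expansion]{Quasipolynomial-time algorithms for Gibbs point processes without the cluster expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jenssen, Michelen and Ravichandran: if the partition function of a Gibbs point process with a stable, piecewise regular potential is zero-free near $[0,\lambda]$, then its value at $\lambda$ can be approximated deterministically in quasipolynomial time. We estimate the first few coefficients of the partition function itself by Riemann sums and pass them to Barvinok's interpolation method. One application of Cauchy's estimate controls the effect of the errors. The runtime bound is the same as in the original theorem, and the potential need no longer have finite range. In particular, the result covers untruncated Lennard-Jones potentials.
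\end{abstract}

\maketitle

\section{Introduction}

A Gibbs point process describes a gas of interacting particles in Euclidean space \cite{Ruelle}. The standard example is the hard-sphere model, in which the particles are balls that may not overlap. The thermodynamics of such a gas is encoded in its partition function, and a basic algorithmic problem is to estimate this quantity in a large box.

Jenssen, Michelen and Ravichandran \cite{JMR} gave a deterministic quasipolynomial-time algorithm for this problem. It applies to a broad class of stable potentials of finite range, whenever the partition function has no complex zeros near the segment joining $0$ to the activity. Their proof approximates the integrals of the cluster expansion one connected graph at a time, and they raised the problem of treating potentials of infinite range.

In this paper we show that the cluster expansion can be left out altogether. What remains is an elementary proof of about two pages, which applies equally to potentials of infinite range.

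\subsection{Formal definition of the model}

A \emph{pair potential} is an even measurable function $\phi:\R^d\to\R\cup\{+\infty\}$, and we write $f=e^{-\phi}$. The potential is \emph{stable}, with constant $B\geq0$, if
\begin{equation}\label{eq:stable}
\sum_{1\leq i<j\leq k}\phi(x_i-x_j)\geq -Bk\qquad\text{for all $k$ and all } x_1,\ldots,x_k\in\R^d\,.
\end{equation}
It is \emph{repulsive} if $\phi\geq0$ and \emph{tempered} if $C_\phi:=\int_{\R^d}|1-f|$ is finite. The \emph{partition function} of the box $\Lambda_n=[-n,n]^d$ at activity $z$ is
\begin{equation}\label{eq:Z}
Z_{\Lambda_n}(z)=1+\sum_{k\geq1}a_kz^k\,,\qquad a_k=\frac1{k!}\int_{\Lambda_n^k}\prod_{i<j}f(x_i-x_j)\,d\bx\,.
\end{equation}
We use stability only through the bounds
\begin{equation}\label{eq:bounds}
0\leq f\leq e^{2B}\qquad\text{and}\qquad 0\leq a_k\leq (e^B|\Lambda_n|)^k/k!\,,
\end{equation}
the first of which is the case $k=2$ of \eqref{eq:stable}. The second shows that $Z_{\Lambda_n}$ is entire.

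\subsection{Statement of results}

As in \cite{JMR}, there is one hypothesis on the regularity of the potential and one on the zeros of the partition function.

\begin{assumption}\label{as:potential}
There are $L,R>0$ and compact convex sets
\[
[-1/R,1/R]^d\subseteq K_1\subseteq\cdots\subseteq K_\ell\subseteq[-R,R]^d
\]
such that $f$ is $L$-Lipschitz on each of the \emph{pieces} $K_1,\ K_2\setminus K_1,\ \ldots,\ K_\ell\setminus K_{\ell-1},\ \R^d\setminus K_\ell$. Computation is over the reals, and an elementary operation or an evaluation of $f$ takes one step.
\end{assumption}

\begin{assumption}\label{as:zero-free}
For the given activity $\lambda\geq 0$ there are $\delta,C>0$ such that, for every $n\in\N$, we have $Z_{\Lambda_n}\neq0$ and $|\log Z_{\Lambda_n}|\leq C|\Lambda_n|$ throughout
\[
\cN_\delta:=\{z\in\mathbb{C}:\operatorname{dist}(z,[0,\lambda])<\delta\}\,.
\]
Here $\log Z_{\Lambda_n}$ is the analytic branch that vanishes at $0$.
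\end{assumption}

Both are implied by the corresponding assumptions of \cite{JMR}. There the sets $K_i$ must also be centrally symmetric, $f$ must be identically $1$ on the unbounded piece, and zero-freeness is required for all bounded measurable regions. The following statement therefore contains the main theorem of \cite{JMR}. We call $\hat Z$ an \emph{$\eps$-approximation} to $Z>0$ if $|\log\hat Z-\log Z|\leq\eps$.

\begin{theorem}\label{th:main}
Fix a stable potential $\phi$ and an activity $\lambda\geq0$ for which Assumptions~\ref{as:potential} and~\ref{as:zero-free} hold. There is a deterministic algorithm that, given $n\in\N$ and $\eps\in(0,1)$, returns an $\eps$-approximation to $Z_{\Lambda_n}(\lambda)$ in time $\exp(O(\log^3(|\Lambda_n|/\eps)))$.
\end{theorem}

Throughout, implicit constants may depend on $d$, $\phi$, $\lambda$ and the constants in the two assumptions, and on nothing else.

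For stable tempered potentials, Assumption~\ref{as:zero-free} holds when $\lambda<(e^{1+B}\hat C_\phi)^{-1}$, where $\hat C_\phi=\int_{\R^d}(1-e^{-|\phi|})$. This is due to Procacci and Yuhjtman \cite{PY}. For repulsive tempered potentials it holds when $\lambda<e/\Delta_\phi$, where $\Delta_\phi\leq C_\phi$ is the potential-weighted connective constant. This is due to Michelen and Perkins \cite{MP-CC}. We thus recover both corollaries of \cite{JMR} without the restriction to finite range.

\begin{corollary}\label{cor:main}
Let $\phi$ be a stable tempered potential for which Assumption~\ref{as:potential} holds. The conclusion of Theorem~\ref{th:main} is valid for $0\leq\lambda<(e^{1+B}\hat C_\phi)^{-1}$, and for $0\leq\lambda<e/\Delta_\phi$ if $\phi$ is repulsive.
\end{corollary}

For example, the Lennard-Jones potential $\phi(x)=A\|x\|_2^{-2\alpha}-A'\|x\|_2^{-\alpha}$, with $A,A'>0$, $\alpha>d$ and $\phi(0)=+\infty$, is stable and tempered \cite[Section~3.2]{Ruelle}. The gradient of $e^{-\phi}$ is bounded, so Corollary~\ref{cor:main} applies with no truncation.

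\subsection{Context and related work}

The link between zeros of partition functions and phase transitions goes back to Yang and Lee \cite{YL}. Barvinok \cite{Bar} turned zero-freeness into an algorithm: compute the first few coefficients of $Z$ by enumeration, convert them to Taylor coefficients of $\log Z$, and sum the truncated series after a change of variable. Versions for analytic functions other than polynomials appear in \cite{YYZ,Bar26}. For graphs of bounded degree, Patel and Regts \cite{PR} and Helmuth, Perkins and Regts \cite{HPR} reached polynomial time by writing the coefficients of $\log Z$ as sums over connected objects. The proof in \cite{JMR}, which is the work closest to ours, also sums over connected objects. We return to Barvinok's original scheme.

For repulsive point processes, randomized polynomial-time algorithms are given in \cite{MP-SSM} for finite range and in \cite{FGKKP25} for arbitrary range. Larger zero-free regions were recently obtained in \cite{GJMPPS}. For hard spheres with $\lambda<e/C_\phi$, Friedrich, G\"obel, Katzmann, Krejca and Pappik \cite{FGKKP} obtained a deterministic algorithm with runtime $\exp(O(\log^2(|\Lambda_n|/\eps)))$ by reducing to the hard-core model on a graph of large degree. Yin and Zhang \cite{YZ} have since given a deterministic polynomial-time algorithm for the hard-core model in its uniqueness regime with no bound on the degree. Our aim here is a simple proof for general stable potentials, and we do not improve any of these runtimes.

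\subsection{Our approach}

Let $N=|\Lambda_n|/\eps$. Interpolation needs $m=O(\log N)$ Taylor coefficients of $\log Z_{\Lambda_n}$. These are determined by $a_1,\ldots,a_m$, which we estimate by Riemann sums over the whole box.

The apparent obstacle is cancellation. For fixed $k$ the coefficient $a_k$ has order $|\Lambda_n|^k$, whereas the $k$th coefficient of the logarithm is only $O(|\Lambda_n|)$. The cluster expansion performs this cancellation exactly. Our observation is that one can afford to perform it numerically. Cauchy's estimate on a disk of radius about $1/|\Lambda_n|$ shows that taking the logarithm magnifies errors by at most $(5e^B|\Lambda_n|)^m=\exp(O(\log^2N))$. A grid with $\exp(O(\log^2N))$ points compensates for this, and summing over $m$-tuples of grid points takes time $\exp(O(\log^3N))$.

We therefore need no connected graphs, edge-labellings or spanning trees, and the only geometry concerns a single pair of particles. Cauchy's estimate also takes the place of the Fa\`a di Bruno formula and the bounds on Bell polynomials in \cite{JMR}.

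The individual tools are not new. The thin shells between dilates of the sets $K_i$ and the telescoping of products in Section~\ref{sec:coefficients} are both used in \cite{JMR}. The reduction to one pair is the usual proof of the counting lemma for graph limits \cite{LS}. The logarithmic change of variable in Section~\ref{sec:reduction} is the one whose truncation gives the polynomial in \cite[Lemma~2.2.3]{Bar}. We prove all of these steps below.

\section{Approximating coefficients of the partition function}\label{sec:coefficients}

In this section $\phi$ is a stable potential for which Assumption~\ref{as:potential} holds, and $\Lambda=\Lambda_n$.

\begin{prop}\label{pr:coefficients}
Given $k,n\in\N$ and $\eta\in(0,1)$, one can compute a real number $\hat a_k$ with $|\hat a_k-a_k|\leq\eta$ in time $\bigl(e^{k^2}|\Lambda|^k/\eta\bigr)^{O(k)}$.
\end{prop}

For an integer $q\geq R$, partition $\Lambda$ into $|\Lambda|q^d$ cubes of side $1/q$. Let $\Gamma$ be the set of their centers, and let $\bar x$ be the center of the cube containing $x$. It is enough to understand the effect of rounding on one pair of particles.

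\begin{lemma}\label{lem:pair}
There is a constant $C_1\geq R$, independent of $n$ and $q$, such that
\[
\int_{\Lambda^2}|f(x-y)-f(\bar x-\bar y)|\,dx\,dy\leq C_1|\Lambda|^2/q\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:coefficients}]
Take $q=\lceil C_1e^{Bk^2}|\Lambda|^k/\eta\rceil$ and
\[
\hat a_k=\frac{q^{-dk}}{k!}\sum_{\bx\in\Gamma^k}\prod_{i<j}f(x_i-x_j)=\frac1{k!}\int_{\Lambda^k}\prod_{i<j}f(\bar x_i-\bar x_j)\,d\bx\,.
\]
The sum has $(|\Lambda|q^d)^k$ terms, each costing $O(k^2)$ steps, which gives the runtime. Since $0\leq f\leq e^{2B}$, replacing the factors one at a time gives
\[
\Bigl|\prod_{i<j}f(x_i-x_j)-\prod_{i<j}f(\bar x_i-\bar x_j)\Bigr|\leq e^{Bk^2}\sum_{i<j}|f(x_i-x_j)-f(\bar x_i-\bar x_j)|\,.
\]
Integrating over $\Lambda^k$ and applying Lemma~\ref{lem:pair} to each of the $\binom k2\leq k!$ terms, we obtain $|a_k-\hat a_k|\leq C_1e^{Bk^2}|\Lambda|^k/q\leq\eta$.
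\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Put $t=R/q\leq1$ and $W=\bigcup_{i}\bigl((1+t)K_i\setminus(1-t)K_i\bigr)$, so that
\[
|W|\leq\ell\bigl((1+t)^d-(1-t)^d\bigr)(2R)^d=O(1/q)\,.
\]
Let $u=x-y$ and $v=\bar x-\bar y$. Then $\|u-v\|_\infty\leq1/q$, and so $\pm(u-v)\in tK_i$ for every $i$. If $u\in(1-t)K_i$, then both $u$ and $v$ lie in $K_i$, since $(1-t)K_i+tK_i=K_i$ by convexity. If $u\notin(1+t)K_i$, then neither does, since $K_i+tK_i=(1+t)K_i$.

Hence for $u\notin W$ the points $u$ and $v$ lie in the same piece, and $|f(u)-f(v)|\leq L\sqrt d/q$. The pairs $(x,y)$ with $u\in W$ have measure at most $|\Lambda||W|$, and for them the integrand is at most $e^{2B}$. The integral is therefore at most $|\Lambda|^2L\sqrt d/q+e^{2B}|\Lambda||W|=O(|\Lambda|^2/q)$.
\end{proof}

\section{Reducing to partition function coefficients}\label{sec:reduction}

We next prove a form of Barvinok's interpolation that tolerates errors in the coefficients.

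\begin{theorem}\label{th:reduction}
For $\lambda>0$ and $\delta\in(0,1]$ there is $\theta\in(0,1)$ with the following property. Let $Z(z)=1+\sum_{k\geq1}a_kz^k$ be entire, with $|a_k|\leq V^k$ for some $V\geq1$, and suppose that $Z\neq0$ and $|\log Z|\leq M$ on $\cN_\delta$. From real numbers $\hat a_1,\ldots,\hat a_m$ with $|\hat a_k-a_k|\leq\eta\leq1$, one can compute in time $O(m^3)$ a real number $T$ such that
\[
|T-\log Z(\lambda)|\leq\frac{M\theta^m}{1-\theta}+\eta(5V)^m\,.
\]
\end{theorem}

We pass from $\cN_\delta$ to a disk by an explicit map. For $|w|<1$ define
\[
\psi(w)=-\frac\delta2\log(1-w)=\frac\delta2\sum_{j\geq1}\frac{w^j}{j}\,,
\]
and set $s=1-e^{-2\lambda/\delta}$, $\rho=(1+s)/2$ and $\theta=s/\rho$. Then $0<s<\rho<1$, $\psi(0)=0$ and $\psi(s)=\lambda$.

\begin{lemma}\label{lem:map}
If $|w|\leq\rho$, then $\psi(w)\in\cN_\delta$.
\end{lemma}

\begin{proof}
We have $\frac12e^{-2\lambda/\delta}\leq|1-w|\leq2$, so the real part of $\psi(w)$ is within $\frac\delta2\log2$ of $[0,\lambda]$. Since $1-w$ has positive real part, the imaginary part of $\psi(w)$ is at most $\pi\delta/4$ in absolute value. Finally, $(\frac12\log2)^2+(\pi/4)^2<1$.
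\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
By Lemma~\ref{lem:map}, the function $g(w)=\log Z(\psi(w))=\sum_{j\geq1}b_jw^j$ is analytic and bounded by $M$ for $|w|\leq\rho$. Cauchy's estimate gives $|b_j|\leq M\rho^{-j}$. As $g(s)=\log Z(\lambda)$, it follows that
\begin{equation}\label{eq:tail}
\Bigl|\log Z(\lambda)-\sum_{j=1}^mb_js^j\Bigr|\leq\frac{M\theta^m}{1-\theta}\,.
\end{equation}

To approximate $b_1,\ldots,b_m$, consider
\[
P(w)=1+\sum_{k=1}^ma_k\psi(w)^k\qquad\text{and}\qquad\hat P(w)=1+\sum_{k=1}^m\hat a_k\psi(w)^k\,.
\]
Since $\psi(0)=0$, the Taylor series of $P$ and $Z\circ\psi$ agree through degree $m$. Hence the series of $\log P$ begins with $b_1w+\cdots+b_mw^m$. Write $\log\hat P(w)=\sum_{j\geq1}\hat b_jw^j$ near $0$. The algorithm outputs
\[
T=\sum_{j=1}^m\hat b_js^j\,.
\]
This takes time $O(m^3)$. Indeed, $m$ multiplications of power series modulo $w^{m+1}$ give the Taylor coefficients $p_1,\ldots,p_m$ of $\hat P$, and the identity $\hat P'=\hat P\cdot(\log\hat P)'$ gives the recursion $j\hat b_j=jp_j-\sum_{i=1}^{j-1}i\hat b_ip_{j-i}$.

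We compare $\hat b_j$ with $b_j$ on the small disk $|w|\leq1/(5V)$. There $|\psi(w)|\leq\frac{|w|}{2(1-|w|)}\leq1/(5V)$. Since $|a_k|$ and $|\hat a_k|$ are at most $2V^k$, we have
\[
|P-1|,\ |\hat P-1|\leq2\sum_{k\geq1}5^{-k}=\frac12\qquad\text{and}\qquad|P-\hat P|\leq\eta\sum_{k\geq1}5^{-k}=\frac\eta4\,.
\]
The logarithm is analytic and $2$-Lipschitz on $\{\zeta:|\zeta-1|\leq1/2\}$. Thus $\log\hat P-\log P$ is analytic and bounded by $\eta/2$ on the small disk, and Cauchy's estimate gives $|\hat b_j-b_j|\leq\frac\eta2(5V)^j$ for $j\leq m$. Therefore
\[
\Bigl|T-\sum_{j=1}^mb_js^j\Bigr|\leq\frac\eta2\sum_{j=1}^m(5V)^j\leq\eta(5V)^m\,,
\]
which together with \eqref{eq:tail} proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $Z_{\Lambda_n}(0)=1$ we may assume that $\lambda>0$, and by shrinking $\delta$ we may assume that $\delta\leq1$. By \eqref{eq:bounds} and Assumption~\ref{as:zero-free}, Theorem~\ref{th:reduction} applies to $Z_{\Lambda_n}$ with $V=e^B|\Lambda_n|$ and $M=C|\Lambda_n|$. Let $m$ be the least positive integer with $M\theta^m/(1-\theta)\leq\eps/2$, and let $\eta=\frac\eps2(5V)^{-m}$. Writing $N=|\Lambda_n|/\eps>2$, we have
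\[
m=O(\log N)\qquad\text{and}\qquad\log(1/\eta)=O(\log^2N)\,.
\]
Proposition~\ref{pr:coefficients} supplies $\hat a_1,\ldots,\hat a_m$, each with error at most $\eta$, in total time
\[
m\bigl(e^{m^2}|\Lambda_n|^m/\eta\bigr)^{O(m)}=\exp(O(\log^3N))\,.
\]
In $O(m^3)$ further steps, Theorem~\ref{th:reduction} yields $T$ with $|T-\log Z_{\Lambda_n}(\lambda)|\leq\eps$. We return $e^T$.
\end{proof}

\begin{remark}
The bound on $|\log Z_{\Lambda_n}|$ may be omitted from Assumption~\ref{as:zero-free}, by the device used in \cite[Lemma~2.1]{Bar26}. We needed it only to obtain $|b_j|\leq M\rho^{-j}$. Carath\'eodory's inequality states that if $g=\sum_{j\geq1}b_jw^j$ is analytic with $\operatorname{Re}g\leq A$ for $|w|\leq\rho$, then $|b_j|\leq2A\rho^{-j}$. By \eqref{eq:bounds} we have $|Z_{\Lambda_n}(z)|\leq e^{V|z|}$, so we may take $A=(\lambda+\delta)V$ and run the proof with $M=2A=O(|\Lambda_n|)$.
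\end{remark}

\end{document}
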